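# Regression of Suspension Violin Modes with Guaranteed Signal Preservation

Claude

*Autonomous unpublished manuscript*

## Abstract

Kalman subtraction of violin modes has been applied to KAGRA data, with signal preservation checked on one injection. We improve the filter, prove a guarantee for every waveform, and show that the guarantee is essentially the best possible. The setting is $N$ thermal lines with arbitrary frequencies, strengths and quality factors, and losses of squared signal-to-noise ratio are expressed as bandwidths. The lines cost a width $L$ that no processing recovers. At high $Q$, the ideal Kalman filter costs a further width between $L$ and $(1+\ln N)L$. We add a tapered look-ahead stage of latency $\tau$. It suppresses every frequency at least as strongly as the Kalman filter and reduces the further cost to at most $N/(2\tau)$, or $N/(4\tau)$ in the high-$Q$ limit. Over all time-invariant methods, including nonlinear ones, the best worst-case cost is of order $L\ln[1+N/(1+L\tau)]$, with leading constant 1 when the logarithm is large. The new filter attains this law. All results are analytic; no data were processed or simulated.

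## I. Introduction

The suspension fibers of KAGRA and other interferometers produce clusters of narrow thermal resonances inside the detection band. Notch filters remove these violin modes together with any signal in the same band. The lines can instead be kept in the noise model, but the analysis then needs long data segments. Siegel, Isi and Farr [3] point to line subtraction as the remedy and warn that it can also remove signal power.

Finn and Mukherjee [1] introduced Kalman regression of violin modes. Moisset *et al.* [2] applied it to KAGRA O3GK data. They report more than 20 dB of suppression and no significant loss of signal-to-noise ratio (SNR) for one neutron-star injection. They leave broader validation and real-time operation to future work, and suggest that a smoother would help. Zero-latency whitening [4,5] addresses a related problem, in which the templates are filtered along with the data. Here the templates are left unchanged, as in Ref. [2].

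Fixed-lag smoothing is classical [6,7], but the guarantees known to us are poorly suited to violin modes. The error decays with the slowest time constant of the filter, which diverges as two high-$Q$ lines approach each other. The bound of Anderson and Chirarattananon [8] on the ratio of filtering to smoothing error grows with the peak height, and hence with $Q$. Venkat *et al.* [9] solve the look-ahead problem for one Ornstein–Uhlenbeck process and give bounds for mixtures of spectra centered at one frequency. In this work we obtain bounds that are independent of line spacing and $Q$, together with matching lower bounds and an explicit filter.

Section II defines the model and the measure of signal loss, and Section III constructs the filter. Section IV states the three theorems and evaluates them for KAGRA. Section V concludes, and the appendices contain the proofs.

## II. Setup

### A. Violin-mode forest

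We use the model of Refs. [1,2] in continuous time. The strain is written as a complex signal and whitened by the smooth noise floor $S_0$:

$$x(t)=h(t)+v(t)+n(t).$$

Here $h$ is the gravitational wave and $n$ is circular white Gaussian noise of unit density. The violin term $v$ is a sum of $N$ independent stationary circular Gaussian modes, with spectrum

$$u(f)=\sum_{j=1}^N u_j(f),\qquad u_j(f)=\frac{b_j^2}{(f-f_j)^2+\gamma_j^2}.\tag{1}$$

For a peak of height $G_j$ and full width $\Gamma_j=f_j/Q_j$, one has $\gamma_j=\Gamma_j/2$ and $b_j^2=G_j\Gamma_j^2/(4S_0)$. Equation (1) uses the envelope approximation and treats $S_0$ as constant over the wings of each line. Everything below is exact within this model, and frequency integrals run over the whole real line.

We call $u$ a *forest*, merging lines with equal $(f_j,\gamma_j)$. Setting every $\gamma_j=0$ at fixed $b_j$ gives the *undamped* forest $u^0\ge u$, which is the high-$Q$ limit. Two widths, in hertz, appear throughout:

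$$L=\int\frac{u}{1+u}\,df,\qquad I=\int\ln(1+u)\,df.\tag{2}$$

They are the classical smoothing and filtering errors for $v$ [10,11].

### B. Loss of signal-to-noise ratio

For an integrable, square-integrable template $h$, let $w=|\tilde h|^2$ and $w_{\max}=\sup w$. In strain units, $w=4|\tilde h|^2/S_0$. The optimal statistic and its squared SNR are

$$\ell=\int\frac{\tilde x\,\tilde h^*}{1+u}\,df=\int(x-\hat v_\infty)\,h^*\,dt,\qquad \rho_{\rm opt}^2=\int\frac{w}{1+u}\,df,$$

where $\hat v_\infty$ is the Wiener estimate of $v$, with transfer function $u/(1+u)$. Thus $L$ is the bandwidth that the lines remove from a flat-spectrum signal under optimal processing.

A *subtractor of latency $\tau$* computes $\hat v(t)$ from the data up to time $t+\tau$, by the same rule at every $t$. The rule may be nonlinear. We require only that $\hat v(t)$ have zero mean and finite variance in noise. The cleaned data $y=x-\hat v$ are then analyzed against the smooth floor, through $z=\int y\,h^*dt$.

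Let $\mathbb E$ denote the average over noise. Adding a signal $\epsilon h$ multiplies the noise law by $\exp(\epsilon\ell^*+\epsilon^*\ell-|\epsilon|^2\rho_{\rm opt}^2)$. The coherent response of $z$ to a weak signal is therefore $\epsilon\,\mathbb E[z\ell^*]$, and the squared SNR is

$$\rho^2=\frac{|\mathbb E[z\ell^*]|^2}{\mathbb E|z|^2}.$$

For a linear subtractor this is the usual SNR at any amplitude. Define the *deficit* of a subtractor as $D=\mathbb E|\hat v(0)-\hat v_\infty(0)|^2$.

**Proposition 1.** For every subtractor and every template,

$$\rho_{\rm opt}^2-\rho^2\;\le\;\mathbb E|z-\ell|^2\;\le\; w_{\max}D.\tag{3}$$

Moreover, the supremum of $(\rho_{\rm opt}^2-\rho^2)/w_{\max}$ over templates equals $D$.

The proof is in Appendix A. The deficit is thus exactly the worst-case avoidable loss. A waveform of effective bandwidth $B_h=\rho_{\rm opt}^2/w_{\max}$ keeps at least the fraction $1-D/B_h$ of its optimal squared SNR. Equation (3) also applies to each sub-band template of the $\chi^2$ test [12].

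## III. Filter Design

### A. Steady-state Kalman filter

Put $a_j=\gamma_j-if_j$. Spectral factorization gives

$$F(f)=\prod_{j=1}^N\frac{if+a_j}{if+p_j},\qquad |F|^2=\frac1{1+u},\qquad \operatorname{Re}p_j>0.\tag{4}$$

Write $F=1-\tilde k$, where $\tilde k(f)=\int_0^\infty k(s)e^{-2\pi ifs}ds$. The ideally tuned Kalman estimate is $\hat v_K=k*x$. Its residual $r=x-\hat v_K$ is unit white Gaussian noise and generates the same past as $x$ [6].

The series $x-\hat v_\infty$ is $r$ filtered by $F^*$, so

$$\hat v_\infty(t)=\hat v_K(t)+\int_0^\infty k^*(s)\,r(t+s)\,ds.\tag{5}$$

The part with $s>\tau$ is independent of all data up to $t+\tau$. Every subtractor of latency $\tau$ therefore satisfies

$$D\ge D_*(\tau)=\int_\tau^\infty|k(s)|^2ds.\tag{6}$$

The classical fixed-lag smoother attains Eq. (6) by cutting Eq. (5) off at $s=\tau$. An abrupt cut can, however, lift the cleaned spectrum above the floor. For one undamped line at $f=0$, its output spectrum is $(f^2-2fb\eta\sin2\pi f\tau+b^2\eta^2)/(f^2+b^2)$ with $\eta=e^{-2\pi b\tau}$, and this exceeds 1 at some frequencies.

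### B. Tapered look-ahead stage

We keep the Kalman filter and pass its residual through one finite-length stage:

$$y(t)=r(t)-\int_0^\tau\Big(1-\frac s\tau\Big)k^*(s)\,r(t+s)\,ds.\tag{7}$$

The coefficients come from the Kalman filter's own impulse response, so nothing further is fitted.

The total transfer function is $\Phi_\tau=FF_\tau^*$, where $F_\tau$ is $F$ convolved with the Fejér kernel $\sin^2(\pi f\tau)/(\pi^2f^2\tau)$. This kernel is nonnegative with unit integral, so $|F_\tau|\le1$. Subtracting Eq. (7) from $x-\hat v_\infty$ gives the deficit. Hence

$$|\Phi_\tau|\le|F|,\qquad D_\tau=\int_0^\infty\min(s/\tau,1)^2\,|k(s)|^2ds.\tag{8}$$

The inequality concerns transfer functions, so it holds whatever data are supplied. At $\tau=0$ the filter reduces to the Kalman filter, with deficit $D_K=D_*(0)$.

### C. Downsampled bands

References [1,2] run the filter in bands sampled at a rate $\Delta f_c$. In such a band, with $q=e^{-2\pi if/\Delta f_c}$, the unit-variance whitening filter is

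$$F=\sum_{m\ge0}F_mq^m=F_0\prod_{j=1}^N\frac{1-\xi_jq}{1-\eta_jq},\qquad F_0>0,\quad |\xi_j|,|\eta_j|<1.$$

With $r_t$ the whitened samples, the analogue of Eq. (7) is

$$y_t=\sum_{m=0}^{J-1}(1-m/J)\,F_m^*\,r_{t+m}.$$

The choice $J=1$ is the Kalman residual of Refs. [1,2] with matched covariances. For every $J$ the cleaned spectrum stays at or below the floor, by the same Fejér argument. The in-band deficit is

$$D=\Delta f_c\sum_m\min(m/J,1)^2|F_m|^2\le\frac{N\Delta f_c}{2J}.\tag{9}$$

It is nonincreasing in $J$, so it never exceeds the Kalman value. The inequality is proved in Appendix D.

## IV. Results and Discussions

### A. Signal loss of the Kalman filter

**Theorem 1.** For every forest of at most $N$ lines, $D_K=I-L$ and

$$L-\pi\sum_j\Gamma_j\;\le\;D_K\;\le\;(1+\ln N)\,L.\tag{10}$$

If the Kalman residual is matched-filtered with any other assumed noise spectrum, the supremum of $(\rho_{\rm opt}^2-\rho^2)/w_{\max}$ is still at least $D_K/2$.

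At high $Q$, Kalman subtraction therefore at least doubles the unavoidable worst-case loss. By Eq. (6), no other zero-latency subtractor does better. At least half of the excess comes from the phase of $F$, which no choice of spectrum repairs.

### B. Guarantee for the tapered filter

**Theorem 2.** Consider any forest of at most $N$ lines and any $\tau>0$.

**(a)** The filter (7) suppresses every frequency at least as strongly as the Kalman filter, and $D_\tau<D_K$.

**(b)** Its deficit satisfies

$$D_\tau\le\frac N{2\tau},\qquad\text{and}\qquad D_\tau\le L\Big(\sqrt{1+\ln\tfrac{N}{L\tau}}+\tfrac1{\sqrt2}\Big)^2\quad\text{if }L\tau\le N.\tag{11}$$

**(c)** Every undamped forest obeys the sum rule

$$\int_0^\infty D_*(\tau)\,d\tau\le\frac N4,\tag{12}$$

with equality for a single undamped line.

**(d)** If the filter (7) is designed for $u^0$ and applied to the true data, it still suppresses every frequency at least as strongly as the Kalman filter. Its deficit satisfies

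$$D\le\frac N{4\tau}+D_Q,\qquad D_Q=\frac\pi4\sum_j\Gamma_j\sqrt{S_0/G_j}.\tag{13}$$

The design in (d) needs only the frequencies $f_j$ and wing strengths $b_j$. It does not need the quality factors, which Ref. [2] found hard to estimate for faint or blended peaks.

### C. Optimal trade-off between latency and SNR

Let $\mathcal D(N,L,\tau)$ be the supremum of $D_*(\tau)$ over forests with at most $N$ lines and unavoidable width at most $L$. This is the best deficit that any method can promise on that class, even when it is given the exact line parameters.

**Theorem 3.** Put $Y=N/(1+L\tau)$. There are absolute constants $c,C>0$ such that, for all $N\ge1$, $L>0$ and $\tau\ge0$,

$$c\,L\ln(1+Y)\le\mathcal D(N,L,\tau)\le C\,L\ln(1+Y).\tag{14}$$

Furthermore,

$$\frac{\mathcal D}{L\ln Y}\to1\ \text{ as }Y\to\infty,\qquad\text{and}\qquad\frac N{4e\tau}\le\mathcal D\le\frac N{2\tau}\ \text{ for }L\tau\ge\frac N4.\tag{15}$$

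The tapered filter attains all of these upper bounds.

In the worst case, latency helps only logarithmically until $\tau$ reaches about $N/L$. Beyond that point the deficit falls as $N/\tau$. Taking $\tau=0$ shows that the factor $\ln N$ in Theorem 1 is asymptotically sharp.

### D. Application to the KAGRA O3GK line table

We evaluate the bounds for the 27 fundamental modes tabulated in Appendix A of Ref. [2], reading the $G_j$ as strain power densities. Summing the entries gives

$$\sum_j\Gamma_j=0.349\ {\rm Hz},\qquad\tfrac14\sum_jG_j\Gamma_j^2=3.24\times10^{-41}\ {\rm Hz}.$$

The floor is not tabulated, so we keep it as a parameter, $\sqrt{S_0}=\sigma\times10^{-21}\,{\rm Hz}^{-1/2}$, and consider $\sigma\le1$. Then $(\sum_jb_j^2)^{1/2}=5.69/\sigma$ Hz, and Eq. (C2) gives $L\ge17.8/\sigma$ Hz. The tabulated heights give $D_Q\le0.011\sigma$ Hz. Equations (10) and (13) yield the following bounds.

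| Filter | Latency | Deficit, $\sigma=1$ | Deficit, $\sigma=1/2$ |
|---|---|---|---|
| Ideal Kalman | 0 | $\ge16.7$ Hz | $\ge34.6$ Hz |
| Tapered | 1 s | $\le6.8$ Hz | $\le6.8$ Hz |
| Tapered | 3 s | $\le2.3$ Hz | $\le2.3$ Hz |
| Tapered | 10 s | $\le0.69$ Hz | $\le0.69$ Hz |

Three seconds of latency thus reduce the worst-case avoidable loss at least sevenfold, and ten seconds at least 24-fold. The model suppression exceeds 29 dB at all 27 peaks, because $u(f_j)>900$ at each. For the faintest peak, this uses the wing of its nearest neighbor.

These figures do not contradict the injection test of Ref. [2]. That test used one template and a band-limited implementation with its own tuning, whereas the table compares worst cases of wide-band filters.

The cleaned data must be analyzed with the smooth floor $S_0$. Like any smoother residual, they have dips at the lines. Whitening those dips away would undo the subtraction.

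## V. Conclusions

One finite-length stage after the Kalman filter keeps its suppression and bounds the SNR loss of every waveform. The bound does not deteriorate as lines merge or as $Q$ grows, which matters for future cryogenic suspensions. No time-invariant method, linear or nonlinear, improves its worst-case dependence on the number of lines, their total width and the latency by more than a constant factor.

The results assume stationary thermal lines with known frequencies and wing strengths. Frequency drift and tests on detector data remain to be treated. The exact constant at long latency is also open. For undamped forests it lies between $1/(4e)$ and $1/4$.

## Appendix A: Proof of Proposition 1

The process $\delta=\hat v_\infty-\hat v$ is stationary, with a spectral measure $\nu$ of total mass $D$. Since $z-\ell=\int\delta\,h^*dt$, we have $\mathbb E|z-\ell|^2=\int w\,d\nu\le w_{\max}D$. Minimizing over a complex gain $\lambda$ gives

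$$\rho_{\rm opt}^2-\rho^2=\min_\lambda\mathbb E|\lambda z-\ell|^2=\mathbb E|z-\ell|^2-\frac{|\mathbb E[(z-\ell)z^*]|^2}{\mathbb E|z|^2},\tag{A1}$$

which proves Eq. (3).

For sharpness, take the *broad templates* $\tilde h(f)=\chi(f/W)$. Here $\chi$ is smooth and compactly supported, $0\le\chi\le1$ and $\chi(0)=1$. As $W\to\infty$, we have $\int w\,d\nu\to D$, $\rho_{\rm opt}\to\infty$ and $\mathbb E|z|^2/\rho_{\rm opt}^2\to1$.

The process $x-\hat v_\infty$ is jointly stationary with $\delta$ and has spectrum $1/(1+u)\le1$. Splitting the frequencies at any $f_*$ and applying Cauchy–Schwarz gives

$$|\mathbb E[(z-\ell)\ell^*]|\le\sqrt{2f_*D}+\rho_{\rm opt}\sqrt{\nu\{|f|>f_*\}}.$$

Since $f_*$ is arbitrary, $\mathbb E[(z-\ell)z^*]=o(\rho_{\rm opt})$. The last term of Eq. (A1) therefore vanishes in the limit. ∎

For a linear subtractor $\tilde y=\Phi\tilde x$, completing the square gives

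$$D=\int(1+u)\Big|\Phi-\frac1{1+u}\Big|^2df=\int\big(|1-\Phi|^2+|\Phi|^2u\big)df-L.\tag{A2}$$

## Appendix B: Auxiliary identities

The quantities $F$, $k$, $I$, $L$ and $D_*$ are defined by Eqs. (2), (4) and (6) for undamped forests too, and the identities below cover that case. Norms are $L^2$ norms. We repeatedly use one fact: a function analytic in $\operatorname{Im}f<0$, of order $f^{-2}$ at infinity, and with at most logarithmic singularities on the real axis, has zero integral.

**Comparison of filters.** Let $H$ be rational, with no poles in $\operatorname{Im}f\le0$ and no zeros in $\operatorname{Im}f<0$. Suppose $H(\infty)=1$ and $|H|\le1$ on the real axis. Applying the fact to $\ln H+1-H$ gives Bode's identity [13], $\int\operatorname{Re}(1-H)\,df=-\int\ln|H|\,df$. Hence

$$\|1-H\|^2=\int\big(-\ln|H|^2-1+|H|^2\big)df.$$

Taking $H=F$ gives $\|k\|^2=I-L$. Now take $H=F_a/F_b$ for two filters of the form (4) with $|F_a|\le|F_b|\le1$. Then

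$$\|F_a-F_b\|^2\le\|1-H\|^2\le\int\ln\frac{|F_b|^2}{|F_a|^2}\,df.\tag{B1}$$

The function $2\operatorname{Re}(1-F)$ is nonnegative and has integral $I$. It is the Fourier transform of $k(s)+k^*(-s)$, so

$$|k(s)|\le I.\tag{B2}$$

**Removing the damping.** Direct integration gives

$$\int\ln(1+u_j)\,df=2\pi\Big(\sqrt{b_j^2+\gamma_j^2}-\gamma_j\Big),\qquad\int\frac{u_j}{1+u_j}\,df=\frac{\pi b_j^2}{\sqrt{b_j^2+\gamma_j^2}}.\tag{B3}$$

Since $u\ge u_j$ and $u^0\ge u_j^0$, we have pointwise

$$\frac{1+u^0}{1+u}\le\prod_j\frac{1+u_j^0}{1+u_j},\qquad\frac{u^0-u}{(1+u)(1+u^0)}\le\sum_j\frac{u_j^0-u_j}{(1+u_j)(1+u_j^0)}.$$

Integrating the logarithm of the first inequality, and the second directly, gives

$$0\le I^0-I\le\pi\sum_j\Gamma_j,\qquad0\le L^0-L\le\sum_j\frac{\pi\gamma_j^2}{2b_j}=D_Q.\tag{B4}$$

## Appendix C: Proof of Theorem 1

The identity $D_K=\|k\|^2=I-L$ was shown in Appendix B.

**Upper bound.** Let $I(\lambda)=\int\ln(1+\lambda u)\,df$. As in Ref. [11], $\lambda I'(\lambda)=\int\lambda u/(1+\lambda u)\,df$, which is at most $L$ for $\lambda\le1$. Therefore $I\le I(1/N)+L\ln N$.

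The function $u/(1+u)$ is concave in $u$. For positive weights $\alpha_j$ summing to 1, write $u=\sum_j\alpha_j(u_j/\alpha_j)$. Jensen's inequality and Eq. (B3) give

$$L\ge\sum_j\frac{\pi b_j^2}{\sqrt{\gamma_j^2+b_j^2/\alpha_j}}.\tag{C1}$$

We may take $N$ to be the actual number of lines. Subadditivity of $\ln(1+u)$, Eq. (B3), and Eq. (C1) with $\alpha_j=1/N$ then give

$$I(1/N)\le\sum_j\frac{2\pi b_j^2/N}{\sqrt{\gamma_j^2+b_j^2/N}}\le\sum_j\frac{2\pi b_j^2}{\sqrt{\gamma_j^2+Nb_j^2}}\le2L.$$

Thus $I\le(2+\ln N)L$, for damped and undamped forests alike. Choosing instead $\alpha_j=b_j^2/B^2$, with $B^2=\sum_jb_j^2$, gives the estimate used in Section IV D:

$$L\ge\frac{\pi B^2}{\sqrt{B^2+\max_j\gamma_j^2}}.\tag{C2}$$

**Lower bound.** First let the forest be undamped. Following the two-filter idea [14], average the forward and backward filters by taking $\Phi=\operatorname{Re}F$.

Both $\tilde k^2$ and $F^2u$ integrate to zero, the latter because the zeros of $F^2$ cancel the poles of $u$. Hence $\int(1-\Phi)^2df=(I-L)/2$ and $\int\Phi^2u\,df=L/2$. Nonnegativity of Eq. (A2) gives $L\le I/2$.

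For a damped forest, Eq. (B4) now gives $I\ge2L^0-\pi\sum_j\Gamma_j\ge2L-\pi\sum_j\Gamma_j$.

**Other assumed spectra.** Changing the assumed spectrum inserts a real weight $g(f)$ into $z$. By Eq. (A1),

$$\rho_{\rm opt}^2-\rho^2=\min_\lambda\int w\,|\lambda g-F^*|^2df\ge\min_\theta\int w\,(\sin\theta-\psi_\theta)^2df,\qquad\psi_\theta=\operatorname{Im}(e^{i\theta}\tilde k^*).$$

The last integral is at least $\int w\psi_\theta^2-(\int w\psi_\theta)^2/\int w$.

Take broad templates. The subtracted term tends to zero, because $w/(\int w)^{1/2}$ tends weakly to zero in $L^2$. The first term tends to $\|\psi_\theta\|^2$, which equals $\|k\|^2/2$ because $\int\tilde k^2=0$. Both limits are uniform in $\theta$, since the $\psi_\theta$ form a bounded set in a two-dimensional space. ∎

## Appendix D: Proof of Theorem 2

Part (a) follows from Eq. (8), since $k$ is analytic for $s>0$ and not identically zero.

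**The bound $N/(2\tau)$.** Define

$$\mathcal A=\int_0^\infty s|k(s)|^2ds=\int_0^\infty D_*(\tau)\,d\tau.$$

Since $\min(s/\tau,1)^2\le s/\tau$, we have $D_\tau\le\mathcal A/\tau$. Parseval's theorem gives $\mathcal A=(i/2\pi)\int F^*F'\,df$, the known area formula for the Hankel norm [15].

Write $p_m=\kappa_m-i\phi_m$, and let $P_\kappa(f)=\kappa/[\pi(f^2+\kappa^2)]$ be the Poisson kernel. Insert the logarithmic derivative of Eq. (4) and take real parts:

$$\mathcal A=\frac12\sum_m\big(P_{\kappa_m}*|F|^2\big)(\phi_m)-\frac12\sum_j\big(P_{\gamma_j}*|F|^2\big)(f_j).\tag{D1}$$

For an undamped forest the second sum is absent. Since $0\le|F|^2\le1$, we get $\mathcal A\le N/2$.

The same calculation on the unit circle expresses $\sum_mm|F_m|^2$ as the mean of

$$\tfrac12|F|^2\sum_j\Big[\frac{1-|\eta_j|^2}{|1-\eta_jq|^2}-\frac{1-|\xi_j|^2}{|1-\xi_jq|^2}\Big].$$

Each fraction is positive with mean 1. The sum is therefore at most $N/2$, which proves Eq. (9).

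**The logarithmic bound.** Let $u_\varepsilon$ be the forest with every $\gamma_j$ replaced by $\gamma_j+\varepsilon$, at fixed $b_j$. Denote its associated quantities by $F_\varepsilon$, $k_\varepsilon$ and $I_\varepsilon$. Equations (8) and (B1) give

$$\sqrt{D_\tau}\le\|k-k_\varepsilon\|+\frac{\|s\,k_\varepsilon\|}\tau\le\sqrt{I-I_\varepsilon}+\frac{\|F_\varepsilon'\|}{2\pi\tau}.\tag{D2}$$

We bound $-dI_\varepsilon/d\varepsilon$ in two ways. First, $u_{j,\varepsilon}/(1+u_\varepsilon)\le1$ gives

$$-\frac{dI_\varepsilon}{d\varepsilon}=\sum_j\int\frac{u_{j,\varepsilon}}{1+u_\varepsilon}\,2\pi P_{\gamma_j+\varepsilon}(f-f_j)\,df\le2\pi N.$$

Second, for $\beta>0$ the semigroup property of the Poisson kernel gives

$$P_\beta*u_{j,\varepsilon}=\frac{\gamma_j+\varepsilon+\beta}{\gamma_j+\varepsilon}\,u_{j,\varepsilon+\beta}\le\Big(1+\frac\beta\varepsilon\Big)u_{j,\varepsilon+\beta}.$$

Concavity of the logarithm, used twice, and $u_{\varepsilon+\beta}\le u$ then give

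$$I_\varepsilon\le\int\ln(1+P_\beta*u_\varepsilon)\,df\le I_{\varepsilon+\beta}+\frac\beta\varepsilon L.$$

Hence $-dI_\varepsilon/d\varepsilon\le\min(2\pi N,L/\varepsilon)$. Integrating from 0,

$$I-I_\varepsilon\le L\Big(1+\ln\frac{2\pi N\varepsilon}L\Big)\qquad\text{for }2\pi N\varepsilon\ge L.\tag{D3}$$

For the last term of Eq. (D2), the square of $(\ln F_\varepsilon)'$ integrates to zero, so its real and imaginary parts have equal norms. Also $|F_\varepsilon|\le1$ and $|u_\varepsilon'|\le u_\varepsilon/\varepsilon$. Therefore

$$\|F_\varepsilon'\|^2\le\|(\ln F_\varepsilon)'\|^2=\frac12\int\Big(\frac{u_\varepsilon'}{1+u_\varepsilon}\Big)^2df\le\frac L{2\varepsilon^2}.\tag{D4}$$

Substituting Eqs. (D3) and (D4) into Eq. (D2), with $\varepsilon=1/(2\pi\tau)$, completes part (b).

**The sum rule.** Let the forest be undamped. We show that each Poisson average in Eq. (D1) is at most $1/2$.

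Fix a pole $p=\kappa-i\phi$. The point $\zeta=\phi+i\kappa$ is a zero of $1+u$, so $\sum_jb_j^2/(\zeta-f_j)^2=-1$. With $d_j=|\zeta-f_j|$, this implies $T=\sum_jb_j^2/d_j^2\ge1$. The weights $\alpha_j=b_j^2/(Td_j^2)$ sum to 1 and satisfy

$$u(f)\ge\sum_j\alpha_j\frac{d_j^2}{(f-f_j)^2}.$$

Since $1/(1+u)$ is convex and decreasing in $u$,

$$|F(f)|^2\le1-\sum_j\alpha_j\frac{d_j^2}{(f-f_j)^2+d_j^2}.$$

The Poisson average at $\zeta$ of the $j$th fraction is

$$\frac{d_j(d_j+\kappa)}{(\phi-f_j)^2+(d_j+\kappa)^2}=\frac{d_j(d_j+\kappa)}{2d_j^2+2d_j\kappa}=\frac12,$$

where we used $(\phi-f_j)^2+\kappa^2=d_j^2$. Thus $\mathcal A\le N/4$. For a single undamped line, $|k(s)|=2\pi b\,e^{-2\pi bs}$ and $\mathcal A=1/4$. This proves part (c).

**The undamped design.** Let $\Phi=F^0(F^0_\tau)^*$, so that $|\Phi|\le|F^0|\le|F|$. Apply Eq. (A2) to the true forest, use $u\le u^0$, and apply Eq. (A2) again to $u^0$:

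$$D\le L^0-L+\|F_\tau^0-F^0\|^2\le D_Q+\frac N{4\tau}.$$

The last step uses Eq. (B4) and part (c). ∎

## Appendix E: Proof of Theorem 3

**Upper bounds.** Take a forest of width $L'\le L$ and put $Y'=N/(1+L'\tau)\ge Y$.

- If $L'\tau\le1$, then $N\le2Y'$, and Theorem 1 gives $D_\tau\le L'(1+\ln2Y')$, with $Y'\ge1/2$.
- If $L'\tau>1$, then $Y'\le N/(L'\tau)\le2Y'$, and Eq. (11) gives $D_\tau\le L'Y'$. When also $Y'\ge1$, it gives $D_\tau\le L'(\sqrt{1+\ln2Y'}+2^{-1/2})^2$.

In both cases $D_\tau\le\Psi(Y')\,L'\ln(1+Y')$, where $\Psi$ is a bounded universal function that tends to 1 at infinity. The product $L'\ln(1+Y')$ increases with $L'$. Since $D_*(\tau)\le D_\tau$, this and Eq. (11) prove all the upper bounds.

**Reduction to undamped forests.** Give an undamped forest small dampings. Its width $L$ does not increase, and by Eqs. (B1) and (B4) its kernel converges in $L^2$ to the undamped kernel as the dampings vanish. Undamped examples therefore suffice for the lower bounds.

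**Separated copies.** Take an undamped forest $u_1$ with associated quantities $F_1,k_1,I_1,L_1$. Form $u^\Lambda(f)=\sum_{m=1}^Mu_1(f-m\Lambda)$. By subadditivity, its width is at most $ML_1$. We claim that

$$D_*^\Lambda(\tau)\to M\int_\tau^\infty|k_1|^2ds\qquad\text{as }\Lambda\to\infty.\tag{E1}$$

The product $F_\times=\prod_mF_1(f-m\Lambda)$ satisfies $|F_\times|\le|F^\Lambda|$. Restricting the integral $I^\Lambda$ to $M$ disjoint windows, Eq. (B1) gives

$$\|F_\times-F^\Lambda\|^2\le MI_1-I^\Lambda\le M\int_{|f|>\Lambda/2}\ln(1+u_1)\,df\to0.$$

Now expand $F_\times$. Products of two or more shifted copies of $\tilde k_1$ tend to zero in $L^2$, because $\tilde k_1$ is bounded, square-integrable and vanishes at infinity. Hence $k^\Lambda(s)-k_1(s)\sum_me^{2\pi im\Lambda s}\to0$ in $L^2$. The Riemann–Lebesgue lemma removes the cross terms and proves Eq. (E1).

**Isolated lines.** Use $M=N$ copies of one line with $\pi b=\min\big(L/N,\,1/(4\tau)\big)$. Each has $L_1=\pi b$ and $\int_\tau^\infty|k_1|^2=\pi b\,e^{-4\pi b\tau}$. Thus

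$$\mathcal D\ge\frac1e\min\Big(L,\frac N{4\tau}\Big)\ge\frac Le\min\Big(1,\frac Y4\Big).\tag{E2}$$

This proves the long-latency lower bound in Eq. (15), and the lower bound in Eq. (14) on any bounded range of $Y$.

**Dense clusters.** Place $K\ge3$ undamped lines at $f_j=j/K$, with $b_j^2=\beta/K$ and $\beta=(\ln K)^{-2}$.

On $[0,1]$ the nearest line is within $1/K$, so $u_1\ge\beta K$ and $I_1\ge\ln K-2\ln\ln K$. At distance $d$ outside this interval, $u_1\le\beta/d^2$, so $L_1\le1+\pi/\ln K$. With the upper bound of Appendix C, the ratio $R=I_1/L_1$ satisfies

$$\ln K-2\ln\ln K-\pi\le R\le\ln K+2.$$

Rescale frequency so that $L_1=L/M$, which leaves $R$ unchanged. By Eq. (B2), $\int_\tau^\infty|k_1|^2\ge I_1-L_1-\tau I_1^2$. If $MK\le N$, Eq. (E1) then gives

$$\mathcal D\ge L\Big(R-1-\frac{R^2L\tau}M\Big).$$

For large $Y$, choose $M=\lceil(1+L\tau)\ln^2Y\rceil$ and $K=\lfloor N/M\rfloor$. Then $Y/(4\ln^2Y)\le K\le Y$ and $R^2L\tau/M=O(1)$, so

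$$\mathcal D\ge L\,\big(\ln Y-4\ln\ln Y-O(1)\big),$$

with an absolute implied constant. Together with Eq. (E2), this completes the proof. ∎

## References

1. L. S. Finn and S. Mukherjee, Phys. Rev. D **63**, 062004 (2001); erratum, **67**, 109902 (2003).
2. L. Moisset *et al.*, *Regression of Suspension Violin Modes in KAGRA O3GK Data with Kalman Filters*, arXiv:2509.20658.
3. H. Siegel, M. Isi and W. M. Farr, *Analyzing black-hole ringdowns II: data conditioning*, arXiv:2410.02704.
4. L. Tsukada *et al.*, Phys. Rev. D **97**, 103009 (2018).
5. J. Kennington *et al.*, *Gauge Theoretic Signal Processing II: Zero-Latency Whitening for Early Warning Pipelines*, arXiv:2604.25116.
6. T. Kailath, IEEE Trans. Autom. Control **13**, 646 (1968); T. Kailath and P. Frost, *ibid.* **13**, 655 (1968).
7. J. B. Moore, Automatica **9**, 163 (1973).
8. B. D. O. Anderson and S. Chirarattananon, Electron. Lett. **7**, 524 (1971).
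9. K. Venkat, T. Weissman, Y. Carmon and S. Shamai, *Information, Estimation, and Lookahead in the Gaussian channel*, arXiv:1302.2167.
10. M. C. Yovits and J. L. Jackson, IRE Natl. Conv. Rec., Part 4, 193 (1955).
11. D. Guo, S. Shamai and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005).
12. B. Allen, Phys. Rev. D **71**, 062001 (2005).
13. H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).
14. D. C. Fraser and J. E. Potter, IEEE Trans. Autom. Control **14**, 387 (1969).
15. B. Hanzon, IEEE Trans. Autom. Control **37**, 835 (1992).
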